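# A short proof of Steinerberger's geometric uncertainty principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinerberger proved that a domain in $\mathbb R^n$ cannot be cut into many pieces that are, on average, nearly round and of nearly equal volume. We give a one-page proof that works in all dimensions $n\ge2$ at once and yields the explicit constant $47^{-n}$. It uses the connectedness of the sphere, an identity for three points, and Fubini's theorem. Two supplements treat convex bodies and determine the sharp constant in the plane.

## 1. Introduction

Let $n\ge 2$ and let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set. A *partition* of $\Omega$ is a decomposition into disjoint measurable sets $\Omega_1,\dots,\Omega_N$ of positive measure. Put $m=\min_i|\Omega_i|$ and
$$
\mathcal A(\Omega_i)=\inf_{B}\frac{|\Omega_i\triangle B|}{|\Omega_i|},\qquad D(\Omega_i)=\frac{|\Omega_i|-m}{|\Omega_i|},
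$$
where $B$ runs over balls of volume $|\Omega_i|$. The number $\mathcal A(\Omega_i)$ is the Fraenkel asymmetry. The infimum is attained by some ball $B_i^*$, because $|\Omega_i\cap B|$ is a continuous, compactly supported function of the centre of $B$. Write
$$
\mathbf A=\sum_{i=1}^N\frac{|\Omega_i|}{|\Omega|}\mathcal A(\Omega_i),\qquad
\mathbf D=\sum_{i=1}^N\frac{|\Omega_i|}{|\Omega|}D(\Omega_i)=1-\frac{Nm}{|\Omega|}.
$$

**Theorem 1.** *There is $N_0=N_0(\Omega)$ such that every partition of $\Omega$ into $N\ge N_0$ pieces satisfies*
$$\mathbf A+\mathbf D\ \ge\ 47^{-n}.$$
*In particular, $\mathbf A+\mathbf D\ge 1/2209$ in the plane.*

### Previous results

Steinerberger [9, Theorem 1] proved this statement with the constant $1/60000$ for $n=2$ and an unspecified constant $c_n>0$ for $n\ge3$. He used it to improve Pleijel's bound on the number of nodal domains; see also the survey [7]. I know of no other proof or better constant in the literature.

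His proof discards the large balls $B_i^*$ and the strongly overlapping ones, and estimates neighbourhoods of both discarded families. It then shrinks the remaining balls to a packing and applies a density bound, which in the plane is Blind's theorem [1] on unequal disks. The related nodal domain arguments in [2] and [6] also pass through packing densities.

### What is new

Our proof never constructs a packing. We shrink all the balls to the same size, let them overlap, and consider the set of points not covered exactly once. Its relative measure in $\Omega$ is at most $\mathbf A+\mathbf D$, and it contains a ball of definite size near every point. No pieces are discarded, no overlap volumes are computed, and no packing theorem is used.

**Section 2 is the complete proof of Theorem 1, including boundary effects.** The other two sections are supplements:

- Section 3 derives Steinerberger's variant for convex bodies [9, Theorem 2] by the same argument, without his strict convexity assumption.
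- Section 4 shows, by a separate argument, that the asymptotically sharp planar constant is the hexagonal value $0.074465\ldots$ suggested in [9].

### Credit for ideas

Working with the balls $B_i^*$ is Steinerberger's idea. Lemma 2 is a local form of the classical fact that the covering radius of a point set is at least $2/\sqrt3$ times its packing radius (see Ryshkov [8]). Related local obstructions are used by Chun, Kipp and Roch [4] to construct finite sets that cannot be covered exactly once by unit disks. Section 4 follows L. Fejes Tóth's method of convex cells with at most six sides on average [5], using power diagrams as in [3]. No result from these works is assumed.

## 2. Proof of Theorem 1

All balls $B(x,r)$ are open, and $\omega_n=|B(0,1)|$. The *defect set* of a finite family $B_1,\dots,B_N$ is
$$
Z=\{x\in\mathbb R^n:\ \#\{i: x\in B_i\}\neq1\}.
$$

**Lemma 2.** *Let $Z$ be the defect set of finitely many balls $B_i=B(x_i,14t)$. Then every ball $B(z,46t)$ contains a ball of radius $t$ that lies in $Z$.*

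*Proof.* Scale so that $t=1$, and let $U_i=B(x_i,15)$. We first find a point $y$ with $|y-z|\le30$ such that

$$
y\text{ lies in no }U_i,\quad\text{or}\quad y\in\overline{U_i}\text{ for three distinct indices }i. \tag{1}
$$

If $z$ lies in no $U_i$, take $y=z$. Otherwise, say $z\in U_1$. The sphere $\partial U_1$ contains two points at distance $30$, so no single $U_i$ contains it. Since the sphere is connected, the open sets $U_i$ cannot cover each of its points exactly once. Thus some $y\in\partial U_1$ lies in none of them or in at least two. As $y\in\overline{U_1}\setminus U_1$, this gives (1).

If $y$ lies in no $U_i$, then $B(y,1)$ misses every $B_i$ and is the required ball.

Otherwise, three of the centres, say $a,b,c$, lie within distance $15$ of $y$. With $y$ as the origin,
$$
|a-b|^2+|b-c|^2+|c-a|^2=3\big(|a|^2+|b|^2+|c|^2\big)-|a+b+c|^2\le 9\cdot15^2 .
$$
So two of them are at distance at most $15\sqrt3=\sqrt{675}<26$. Their midpoint $p$ is within $13$ of both, hence $B(p,1)$ lies in two of the $B_i$. Also $|p-z|\le |p-y|+|y-z|\le45$, so $B(p,1)$ is the required ball. ∎

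*Proof of Theorem 1.* Let $B_i\subset B_i^*$ be the concentric ball of volume $m$, and call the common radius $14t$. Then
$$
|\Omega_i\triangle B_i|\le|\Omega_i\triangle B_i^*|+|B_i^*\setminus B_i|=|\Omega_i|\big(\mathcal A(\Omega_i)+D(\Omega_i)\big).
$$
Each point of $\Omega$ lies in exactly one $\Omega_i$. If it lies in none of the sets $\Omega_i\triangle B_i$, it therefore lies in exactly one $B_i$. So the defect set $Z$ of the $B_i$ satisfies
$$
|Z\cap\Omega|\le\sum_i|\Omega_i\triangle B_i|\le(\mathbf A+\mathbf D)\,|\Omega|. \tag{2}
$$

Let $\Omega^{(s)}=\{z: B(z,s)\subset\Omega\}$. By Lemma 2 and Fubini's theorem,
$$
\omega_nt^n\,|\Omega^{(46t)}|\le\int_{\mathbb R^n}|Z\cap\Omega\cap B(z,46t)|\,dz=\omega_n(46t)^n\,|Z\cap\Omega|. \tag{3}
$$
Together, (2) and (3) give
$$
\mathbf A+\mathbf D\ \ge\ 46^{-n}\,\frac{|\Omega^{(46t)}|}{|\Omega|}.
$$

Since $\Omega$ is open, $\Omega^{(s)}$ increases to $\Omega$ as $s\downarrow0$. Fix $s>0$ with $|\Omega^{(s)}|\ge(46/47)^n|\Omega|$. Because $\omega_n(14t)^n=m\le|\Omega|/N$, we have $46t\le s$ whenever $N\ge (4/s)^n|\Omega|/\omega_n$. For all such $N$, we get $\mathbf A+\mathbf D\ge47^{-n}$. ∎

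## 3. Supplement: convex bodies

For a bounded open convex set $K$, define $\mathbf A_K$ like $\mathbf A$, with balls replaced by scaled, rotated and translated copies of $K$.

**Theorem 3.** *If $\partial K$ is of class $C^1$, there is $c(K)>0$ such that $\mathbf A_K+\mathbf D\ge c(K)$ for every partition of $\Omega$ into $N\ge N_0(\Omega,K)$ pieces.*

*Proof.* We replace the three-point identity by the following claim.

*There is $\delta>0$ such that, whenever three congruent copies of $K$ are at distance at most $\delta$ from a common point, two of them contain a common ball of radius $\delta$.*

Suppose not. Take counterexamples with $\delta\to0$ and the common point at $0$, and pass to a subsequence along which the three rigid motions converge. Each limiting copy has $0$ in its closure. Having $C^1$ boundary, it has Lebesgue density at least $1/2$ at $0$. Hence two of these three open sets meet, and so contain a common closed ball. That ball eventually lies in both approximating copies, a contradiction.

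Now let $K_1,\dots,K_N$ be congruent copies of $K$, with defect set $Z$. The sets $U_i=\{x:\operatorname{dist}(x,K_i)<\delta\}$ are open and convex, with a common diameter $d>\delta$. Each $\partial U_i$ is connected and contains two points at distance $d$, whereas no $U_j$ contains such a pair. As in Lemma 2, every $z$ is therefore within distance $d$ of a point $y$ satisfying (1).

In the first case of (1), $B(y,\delta)$ misses every $K_i$. In the second, the claim gives a doubly covered ball of radius $\delta$, which lies in $B(y,d)$. Thus every ball $B(z,2d)$ contains a ball of radius $\delta$ lying in $Z$.

By convexity, an optimal copy of $K$ for $\Omega_i$ contains a homothetic copy of volume $m$. The proof of Theorem 1 now applies with $2d/\delta$ in place of $46$, and gives any constant $c(K)<(\delta/(2d))^n$. ∎

## 4. Supplement: the sharp constant in the plane

Let $H$ be a regular hexagon, let $B_H$ be the concentric disk of the same area, and put
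$$h=\frac{|H\triangle B_H|}{|H|}=0.074465\ldots$$

**Theorem 4.** *Let $n=2$. Uniformly over partitions of $\Omega$ into $N$ pieces,*
$$
\mathbf A+h\,\mathbf D\ge h-o(1)\qquad(N\to\infty). \tag{4}
$$
*Moreover, for each $\alpha>0$, the infimum of $\alpha\mathbf A+\mathbf D$ over these partitions tends to $\min(\alpha h,1)$.*

The case $\alpha=1$ gives the constant suggested in [9]. Burchard asked, as reported in [9], what happens as the weight $\alpha$ grows. The proof shows that hexagons are asymptotically optimal for $\alpha\le1/h$, and fillings by unequal disks are asymptotically optimal for $\alpha\ge 1/h$.

### Notation

Let $\tau=(6\sqrt3/\pi-3)^{1/2}\in(0,1)$. This is the fraction of each side of $H$ that lies in $B_H$. For $0\le u<\pi/2$, put $\varphi(u)=\arctan(\tau\tan u)$.

When $|H|=\pi$, the set $H\cap B_H$ consists of six triangles and six sectors. The triangles have apex angle $2\varphi(\pi/6)$ and total area $\tau\pi$. The sectors have total area $\pi-6\varphi(\pi/6)$. Hence
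$$
h/2=6\varphi(\pi/6)/\pi-\tau .
$$

The function $\varphi$ is convex, since $\varphi'(u)=\tau/(\cos^2u+\tau^2\sin^2u)$ is increasing. Its tangent line at $\pi/6$ is $\sigma u-\kappa$, where $\sigma=4\tau/(3+\tau^2)$, and $\kappa\ge0$ because $\varphi(0)=0$. Thus the affine function
$$
\ell(k)=\sigma-\tau-\kappa k/\pi
$$
is nonincreasing and satisfies $\ell(6)=h/2$.

For $g\in L^1(\mathbb R^2)$ with positive and negative parts $g_\pm\ge0$, put
$$
\Phi(g)=\int\big(\tau g_++(1-\tau)g_-\big).
$$
This functional is subadditive and satisfies $0\le\Phi(g)\le\|g\|_1$. If $\int g=0$, then $\Phi(g)=\frac12\|g\|_1$.

**Lemma 5.** *Let $B$ be a disk, and let $P$ be a convex $k$-gon, or the empty set with $k=0$. Then $\Phi(1_P-1_B)\ge\ell(k)|B|$.*

*Proof.* We may take $B=B(0,1)$. If $0$ is not interior to $P$, then $|B\setminus P|\ge\pi/2$. This suffices, since
$$
\ell(k)\le\sigma-\tau=\frac{\tau(1-\tau^2)}{3+\tau^2}\le\frac{1-\tau}2 .
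$$

Otherwise, cut $P$ into $k$ triangles $T_j$ with apex $0$ and apex angles $2u_j$, so that $\sum u_j=\pi$. Let $C_j$ be the cone with the same apex and bisector as $T_j$, and with half-angle $\varphi(u_j)\le u_j$. Let $p$ be the height of $T_j$ from $0$, and let $\gamma$ be the angle between that altitude and the bisector. Then
$$
|T_j|=\frac{p^2}2\big(\tan(\gamma+u_j)-\tan(\gamma-u_j)\big)=\frac{p^2\tan u_j}{1-\sin^2\gamma/\cos^2u_j}.
$$
Replacing $u_j$ by $\varphi(u_j)$ multiplies the numerator by $\tau$ and does not decrease the positive denominator. So $|P\cap C_j|\le\tau|T_j|$, and
$$
|P\cap B|\le\sum_j|P\cap C_j|+\Big|B\setminus\bigcup_jC_j\Big|\le\tau|P|+\pi-\sum_j\varphi(u_j).
$$
Using $\varphi(u)\ge\sigma u-\kappa$, we obtain
$$
\Phi(1_P-1_B)=\tau|P|+(1-\tau)\pi-|P\cap B|\ge\sum_j\varphi(u_j)-\tau\pi\ge\pi\ell(k).
$$
This proves the lemma. ∎

**Lemma 6.** *If $Q$ is a square and $B_1,\dots,B_M$ are disks of area at least $m$, then*
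$$\Phi\Big(1_Q-\sum_i1_{B_i}\Big)\ge \frac h2\,Mm.$$

*Proof.* Write $B_i=B(x_i,r_i)$. By continuity we may assume the centres are distinct. Consider the power cells
$$
P_i=\{x\in Q:\ |x-x_i|^2-r_i^2\le|x-x_j|^2-r_j^2\text{ for all }j\},
$$
replacing cells of zero area by the empty set. The nonempty cells are convex polygons that tile $Q$. Let $k_i$ be the number of sides of $P_i$.

At any vertex of the tiling, consider the angles of those cells that have a corner there. Each is less than $\pi$, and their sum is $2\pi$, $\pi$ or $\pi/2$. Their average is therefore at most $2\pi/3$. Summing all angles of the nonempty cells gives $\pi\sum(k_i-2)\le\frac{2\pi}3\sum k_i$. Hence $\sum k_i\le6M$.

A point of $P_i\setminus B_i$ lies in none of the disks. So no two of the functions $1_{P_i}-1_{B_i}$ take opposite signs at the same point. By Lemma 5 and $\Phi\ge0$,
$$
\Phi\Big(1_Q-\sum_i1_{B_i}\Big)=\sum_i\Phi(1_{P_i}-1_{B_i})
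\ge\sum_i\max(\ell(k_i),0)\,|B_i|\ge m\sum_i\ell(k_i)\ge Mm\,\ell(6).
$$
Since $\ell(6)=h/2$, the lemma follows. ∎

*Proof of Theorem 4.* Fix a square $Q\supset\Omega$, and tile the plane by regular hexagons of area $m\le|\Omega|/N$. The set $Q\setminus\Omega$ can be approximated in measure by finite unions of rectangles. So there is a finite union $G$ of tiles with $|G\triangle(Q\setminus\Omega)|=o(1)$ as $N\to\infty$, uniformly over partitions.

Apply Lemma 6 to the $N$ disks $B_i^*$ together with the $|G|/m$ disks $B_H$ of the tiles $H\subset G$. The function to which $\Phi$ is applied equals, almost everywhere,
$$
\sum_i(1_{\Omega_i}-1_{B_i^*})+\sum_{H\subset G}(1_H-1_{B_H})+(1_{Q\setminus\Omega}-1_G).
$$
Subadditivity gives
$$
\frac h2\,(Nm+|G|)\le\frac12\,\mathbf A\,|\Omega|+\frac h2\,|G|+o(1).
$$
Since $Nm=(1-\mathbf D)|\Omega|$, this is (4). It follows that
$$
\alpha\mathbf A+\mathbf D\ge\alpha h(1-\mathbf D)+\mathbf D-o(1)\ge\min(\alpha h,1)-o(1).
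$$

Two constructions give the matching upper bound.

1. Tile the plane by regular hexagons of area $|\Omega|/N$ and keep those inside $\Omega$. The rest of $\Omega$ has measure $o(1)$; cut it into measurable pieces of area $|\Omega|/N$. Then $\mathbf D=0$ and $\mathbf A\le h+o(1)$.
2. Given $\varepsilon>0$, Vitali's covering theorem provides finitely many disjoint disks in $\Omega$ that leave a remainder of positive measure less than $\varepsilon|\Omega|$. For any large $N$, cut the remainder so that there are $N$ pieces in all. Then $\mathbf A\le2\varepsilon$ and $\mathbf D\le1$. ∎
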